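\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cV}{\mathcal{V}}
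\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Many cubic surfaces contain small rational points]
{Many cubic surfaces over number fields contain small rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary number field, we show that $100\%$ of the everywhere locally
soluble cubic surfaces $f(x_0,x_1)=g(y_0,y_1)$ have a rational point, when the
coefficients of $g$ and $f$ are bounded by $A$ and $A^{2/5-\eta}$, respectively.
The same is true for each fixed $f$ without repeated factors. If $f$ is fixed and
irreducible, the smallest point typically has height $A^{2/3+o(1)}$.
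\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field of degree $n$, with ring of integers $\fo$. We study
the rational points on the cubic surfaces
\begin{equation}\label{eq:X}
X_{f,g}:\quad f(x_0,x_1)=g(y_0,y_1)
\end{equation}
in $\PP^3$, where $f$ and $g$ are binary cubic forms over $\fo$. For $k=\QQ$,
Browning \cite[Thm.~1.3]{Br} proved that a positive proportion of them have a
rational point. His points come from Heegner points on Mordell curves, through
work of Kriz and Li \cite{KL}. This ties the argument to $\QQ$, and it gives no
polynomial bound for the height of the point. We shall use the circle method
instead. Provided that $f$ is smaller than $g$, it works over every number field,
accounts for almost all of the locally soluble surfaces, and finds points of the
expected height.

Let $|f|$ be the largest absolute value of a conjugate of a coefficient of $f$,
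and let $\cV(A)$ be the set of binary cubic forms over $\fo$ with $|f|\leq A$.
For a prime ideal $\fp$, let $\vartheta_\fp$ be the probability that
$X_{f,g}(k_\fp)\neq\emptyset$ when $f,g$ are random forms over $\fo_\fp$. We
shall see in \S\ref{s:densities} that $\vartheta=\prod_\fp\vartheta_\fp$ is
positive. It is about $0.99$ when $k=\QQ$, by \cite[Thm.~1.1]{Br}. The height of
a point of $\PP^3(k)$ will always be its absolute multiplicative Weil height.

\begin{theorem}\label{t:main}
Let $k$ be any number field and let $\eta>0$. Suppose that $U,A\to\infty$, with
$U\leq A^{2/5-\eta}$. Among the surfaces $X_{f,g}$ with
$(f,g)\in\cV(U)\times\cV(A)$, the proportion which have a $k$-rational point and
the proportion which are everywhere locally soluble both tend to $\vartheta$.
Moreover, $100\%$ of the latter have a $k$-rational point of height at most
$U^{1/3}A^{2/3+\eta}$.
\end{theorem}

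This range is wide enough to give a positive proportion over every number field
for a height that treats the two forms symmetrically.

\begin{corollary}\label{c:product}
Order the pairs of non-zero forms $f,g$ by $|f||g|$. Then those for which
$X_{f,g}(k)\neq\emptyset$ have lower density at least $4\vartheta/7$.
\end{corollary}

In fact there is no need to average over $f$. Let $\vartheta_\fp(f)$ be the
probability that $X_{f,g}(k_\fp)\neq\emptyset$ when only $g$ is random, and put
$\vartheta(f)=\prod_\fp\vartheta_\fp(f)$.

\begin{theorem}\label{t:fixed}
Let $f$ be any binary cubic form over $\fo$ with $\disc(f)\neq0$. As
$A\to\infty$, the proportion of $g\in\cV(A)$ with $X_{f,g}(k)\neq\emptyset$ tends
to $\vartheta(f)>0$, and $100\%$ of the surfaces $X_{f,g}$ satisfy the Hasse
principle. If $f$ is irreducible over $k$ and $\eta>0$, then for $100\%$ of the
everywhere locally soluble surfaces the least height of a $k$-rational point lies
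between $A^{2/3-\eta}$ and $A^{2/3+\eta}$.
\end{theorem}

These results are unconditional. We know of no earlier positive proportion result
for the family \eqref{eq:X} over a number field other than $\QQ$, and the
statements about heights seem to be new even over $\QQ$.

The known ways of solving \eqref{eq:X} pass through elliptic curves. Heath-Brown
and Moroz \cite{HBM} treat certain diagonal surfaces over $\QQ$ with
$f=x_0^3+2x_1^3$. Swinnerton-Dyer \cite{SD} proves the Hasse principle for many
diagonal surfaces over fields not containing $\sqrt{-3}$, assuming that
Tate--Shafarevich groups are finite. The converses to the theorem of
Gross--Zagier and Kolyvagin announced in \cite{FW,Kr,OA} supply this kind of
finiteness in Selmer corank one, and Colliot-Th\'el\`ene and Skorobogatov
\cite{CTS} explain how it makes several applications of Swinnerton-Dyer's method
unconditional. These applications are again over $\QQ$.

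In a different direction, Browning and Zanoli \cite{BZ} have extended work of
Browning, Le Boudec and Sawin \cite{BLS} to show that almost all cubic surfaces
over $\QQ$ satisfy the Hasse principle, when all $20$ coefficients vary. They use
the fact that the lattice of cubic forms vanishing at two typical points of
height about $A$ has a basis much smaller than $A$. In the family \eqref{eq:X}
this lattice has rank $6$ and determinant of order $A^6$, so that no such basis
exists. In Theorem \ref{t:fixed} only four coefficients vary.

Our plan is to count the solutions of \eqref{eq:X} in a box only slightly larger
than the first one in which any are expected. As in work of Br\"udern and
Dietmann \cite{BD}, the minor arcs are estimated in mean square over the
coefficients. The main step is Lemma \ref{l:mean}, which uses positivity three
times to reduce this mean square to the distribution of the values of $f$ in
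arithmetic progressions. The principle that such information controls a sequence
along the values of a random polynomial is found in work of Browning, Sofos and
Ter\"av\"ainen \cite{BST} and of Frei and Sofos \cite{FS}. The difficulty here is
that the values of $f$ are sparse by a power of $A$. We study their distribution
by Poisson summation and by counting points on plane sections, in the manner of
Heath-Brown \cite{HB}.

\begin{remark}
One would most like to have Theorem \ref{t:main} for $U=A$, which is the ordering
used in \cite{Br}. We have not achieved this, so that for $k=\QQ$ our results do
not contain Browning's theorem. The exponent $2/5$ is the limit of our mean value
estimate, as explained in Remark \ref{r:limit}.
\end{remark}

\section{Local solubility and exponential sums}\label{s:local}

\subsection{Notation and standard estimates}

Put $k_\infty=\prod_{v\mid\infty}k_v$ and $n_v=[k_v:\RR]$. The letter $v$ always
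denotes an infinite place. For a vector or form with entries in $k_\infty$, let
$|\cdot|_v$ be the largest ordinary absolute value of an entry at $v$, and let
$|\cdot|=\max_v|\cdot|_v$. Let $\|\cdot\|^2$ be the sum of the squared absolute
values of all entries at all $v$, and put $\omega(\cdot)=\exp(-\pi\|\cdot\|^2)$.
We write $V$ for the affine space of binary cubic forms,
$\hat\fo=\prod_\fp\fo_\fp$, and $\N$ for the absolute norm. A vector is
\emph{primitive} if its entries generate the unit ideal. Compact groups carry
their Haar probability measure.

Let $\psi(\alpha)=\exp(2\pi i\Tr\alpha)$, let $\fo^*$ be the inverse different,
and let $\TT=k_\infty/\fo^*$ be the character group of $\fo$. The denominator of
$\gamma\in k/\fo^*$ is the ideal $\fq_\gamma=\{m\in\fo:m\gamma=0\}$. The $\gamma$
with $\fq_\gamma\mid\fq$ give the $\N\fq$ characters of $\fo/\fq$. Lebesgue
measure on $k_\infty$ is normalised so that $\fo^*$ has covolume $1$ when the
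variable is $\alpha$ or $\beta$, and so that $\fo$ has covolume $1$ otherwise.

Implied constants may depend on $k$ and on an arbitrarily small $\ve>0$, whose
value may change from line to line. We make frequent use of the following facts.
\begin{enumerate}
\item[(E1)] All successive minima of a fractional ideal $\fa$ have order
$\N\fa^{1/n}$. A box $|t|_v\leq T_v$ contains $O(\prod_vT_v^{n_v}/\N\fa)$ non-zero
elements of $\fa$, and a residue class modulo $\fa$ has $O(T^n/\N\fa+1)$ elements
with $|t|\leq T$.
\item[(E2)] A non-zero $m\in\fo$ with $|m|\leq T$ has $O(T^\ve)$ ideal divisors,
and an ideal has $O(T^\ve)$ generators $t$ with $|t|\leq T$. Here the constants
depend only on $n$ and $\ve$, since there are $O_n(1)$ units with $|t|\leq2$.
\item[(E3)] Let a non-zero polynomial of degree $d$ over a field be evaluated at
independent random variables, none of which takes any one value with probability
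exceeding $p$. Then it vanishes with probability at most $dp$.
\item[(E4)] If $G\in\fo_\fp[t_1,\dots,t_4]$ has degree at most $d$ and is
non-zero modulo $\fp$, then $\fp^j\mid G(t)$ with probability
$O_d(j^3\N\fp^{-\max(1,j/d)})$, for $j\geq1$.
\end{enumerate}
For (E4), note that in one variable the solutions lie in $d$ discs of radius
$\N\fp^{-j/d}$. The general case follows by induction, on sorting according to
the content of $G$ as a polynomial in the last variable, together with (E3).

\subsection{Local densities}\label{s:densities}

The surface $X_{f,g}$ is smooth precisely when $\disc(f)\disc(g)\neq0$. The
condition $X_{f,g}(k_\fp)\neq\emptyset$ is closed on $V(\fo_\fp)^2$, and it is
open where $X_{f,g}$ is smooth. Hence, for a finite set $\Sigma$ of prime ideals,
the proportion of $(f,g)\in\cV(U)\times\cV(A)$ which are soluble at each
$\fp\in\Sigma$ tends to $\prod_{\fp\in\Sigma}\vartheta_\fp$, as $U,A\to\infty$.
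The analogous statement holds for fixed $f$ with $\disc(f)\neq0$.

\begin{lemma}\label{l:positive}
We have $\vartheta>0$, and $\vartheta(f)>0$ whenever $\disc(f)\neq0$.
\end{lemma}

\begin{proof}
Every factor is positive, since there is a $k_\fp$-point when $g$ has a simple
root modulo $\fp$. Suppose that $\fp\nmid6\disc(f)$ and that $g$ is non-zero
modulo $\fp$, and choose $y\in\fo_\fp^2$ with $\fp\nmid g(y)$. The plane cubic
$f(x)=g(y)t^3$ has smooth reduction, and so has a $k_\fp$-point. Thus
$1-\vartheta_\fp(f)\leq\N\fp^{-4}$ for almost all $\fp$. Using the same argument
with $f$ and $g$ exchanged, we also get $1-\vartheta_\fp\ll\N\fp^{-2}$.
\end{proof}

Let $\cK_\fp(t)$ be the set of $(f,g)\in V(\fo_\fp)^2$ such that
$X_{f,g}(k_\fp)\neq\emptyset$ and both discriminants have valuation at most $t$.
This set is compact and open.

\begin{lemma}\label{l:hensel}
Given $\fp$ and $t$, there is an $e$ with the following property. Let $W$ be a
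positive integer divisible by $\fp^e$. Then, for $(f,g)\in\cK_\fp(t)$ and
$j\geq1$, a random $x\in\fo_\fp^2$ and a random primitive $y\in\fo_\fp^2$ satisfy
$f(x)\equiv W^3g(y)\bmod{\fp^j}$ with probability $\gg_{\fp,t,W}\N\fp^{-j}$.
\end{lemma}

\begin{proof}
If $(f,g)\in\cK_\fp(t)$ then $X_{f,g}(k_\fp)$ is Zariski dense. Hence $f(x)=g(y)$
for some primitive $y$ and some non-zero $x\in k_\fp^2$. As $\nabla f(x)\neq0$,
all pairs near $(f,g)$ have a solution near $(x,y)$. By compactness, we may always
choose the solution so that the valuations of $x$ and $\nabla f(x)$ lie in a fixed
interval $[-e,e]$. Then $(Wx,y)$ is an integral solution of the equation in the
lemma, at which some partial derivative of $f$ has valuation at most
$s=e+2\ord_\fp W$. Whenever the other three coordinates are varied within their
classes modulo $\fp^{2s+1}$, Hensel's lemma allows us to solve for the remaining
one. The probability is therefore at least $\N\fp^{-3(2s+1)-j}$.
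\end{proof}

\subsection{Regular forms}

Let $C\geq1$. We say that $f\in V(\fo)$ is \emph{$C$-regular} if $D=\disc(f)$ is
non-zero, the ideal generated by the coefficients of $f$ has norm at most $C$, and
$$
\min_v|D|_v\geq\frac{|f|^4}{C},\qquad
\sum_\fp\frac{\ord_\fp D}{\N\fp^{1/2}}\leq C.
$$
Any form with non-zero discriminant is $C$-regular for some $C$.

\begin{lemma}\label{l:regular}
The upper density in $\cV(U)$, as $U\to\infty$, of the forms which are not
$C$-regular tends to $0$ as $C\to\infty$.
\end{lemma}

\begin{proof}
The set of $f\in V(k_\infty)$ with $|f|\leq1$ and $\min_v|D|_v\leq1/C$ is compact,
and its measure tends to $0$. The condition on the coefficients fails for
$O(U^{4n}\sum_{\N\fa>C}\N\fa^{-4})$ non-zero forms, by (E1). It remains to show
that the sum over $\fp$ has bounded mean over the forms with $D\neq0$. Since
$\sum_\fp\ord_\fp D\ll\log U$, the primes with $\N\fp>(\log U)^2$ contribute
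$O(1)$. For any other prime, we apply (E1) and (E4) to the powers $\fp^j$ of norm
at most $U$, and use $\ord_\fp D\ll\log U$ if $D$ is divisible by all of them.
This shows that $\ord_\fp D$ has mean $O(\N\fp^{-1}+U^{-1/5})$, which suffices.
\end{proof}

\subsection{Technical lemmas}

Let $f$ be $C$-regular, with discriminant $D$. For $z=(x,x')$ put
$F(z)=f(x)-f(x')$. We call $\fp$ \emph{bad} if $\fp\mid3D$, and \emph{good}
otherwise. Modulo a good prime, $\nabla f$ and $\nabla F$ vanish only at the
origin. An ideal is \emph{exceptional} if each of its prime factors is bad or
divides it at least twice. Every ideal is the product of its \emph{exceptional
part} and a coprime square-free product of good primes.

For $\bc=(c_0,\dots,c_3)$, let $F^*(\bc)$ be $c_3$ times the discriminant of the
ternary cubic form $F(c_3z_0,c_3z_1,c_3z_2,-c_0z_0-c_1z_1-c_2z_2)$. This is a form
over $\fo$ of bounded degree, with coefficients of size $O(|f|^{12})$. It is
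non-zero by Bertini's theorem. If $\fp\nmid F^*(\bc)$, then $F(z)=\bc\cdot z=0$
defines a smooth plane cubic modulo $\fp$.

Let $S_\gamma$ be the mean of $\psi(\gamma f(x))$ over $x$ modulo $\fq_\gamma$,
and let $\rho(\fq)$ be the proportion of $z$ modulo $\fq$ with $\fq\mid F(z)$. For
$\xi\in(\fq^{-1}\fo^*)^4$ put
$$
E(\fq,\xi)=\frac1{\N\fq^4}\sum_{\fq_\gamma=\fq}\ \sum_{z\bmod\fq}
\psi(\gamma F(z)+\xi\cdot z),\qquad
E(\fq)=E(\fq,0)=\sum_{\fq_\gamma=\fq}|S_\gamma|^2.
$$
The functions $E(\fq)$ and $\rho(\fq)$ are multiplicative, and
$E(\fq)\leq\rho(\fq)\N\fq$.

\begin{lemma}\label{l:weil}
Let $\fe$ be the exceptional part of $\fq$. Let $\mu\in\fq(\fo^*)^{-1}$ and put
$\bc=\mu\xi\in\fo^4$. Then
$$
E(\fq,\xi)\ll\N\fe^{5/2}\,\N\fq^{-3/2+\ve}\,\N(\fq+F^*(\bc)\fo)^{1/2}.
$$
\end{lemma}

\begin{proof}
The sum factorises by the Chinese remainder theorem, and the factor belonging to
$\fe$ has modulus at most $\N\fe$. Let $\fp\mid\fq\fe^{-1}$ and $q=\N\fp$. The
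factor at $\fp$ is
$$
E_\fp=q^{-4}\sum_{a\in\FF_q^*}\sum_{z\in\FF_q^4}\chi(aF(z)+\bar\xi\cdot z).
$$
Here $\chi$ is a non-trivial additive character and $\bar\xi$ is the image of
$\xi$ under an isomorphism $\fq^{-1}\fo^*/\fp\fq^{-1}\fo^*\cong\FF_q$. The
reduction of $\bc$ is a scalar multiple of $\bar\xi$.

The surface $F=0$ is smooth over $\FF_q$, and so has $N_1=q^2+O(q)$ points, by
Weil's theorem \cite[\S27]{Ma}. If $\bar\xi=0$ then
$E_\fp=q^{-3}(1+(q-1)N_1)-1\ll q^{-1}$. Otherwise, summing along lines through
the origin, we find that
$$
E_\fp=q^{-3}(1+qN_2-N_1),
$$
where $N_2$ counts the points on the plane section $\bar\xi\cdot z=0$. We always
have $N_2\ll q$, whence $E_\fp\ll q^{-1}$. If $\fp\nmid F^*(\bc)$, then Hasse's
bound $N_2=q+O(q^{1/2})$ gives $E_\fp\ll q^{-3/2}$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:sums}
We have
$$
\sum_{\fe\text{ exceptional}}\rho(\fe)\N\fe^{1/7}\ll_C1
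\quad\text{and}\quad
\sum_\fq E(\fq)\N\fq^{-6/7}\ll_C1.
$$
\end{lemma}

\begin{proof}
Write $q=\N\fp$. If $\fp$ is good, then for any $m$ the primitive $x$ with
$f(x)\equiv m\bmod{\fp^j}$ have measure at most $3q^{-j}$, by Hensel's lemma.
Sorting $x$ by its valuation $i$, we obtain
$$
\rho(\fp^j)\leq\sum_{3i<j}3q^{-2i-(j-3i)}+q^{-2\lceil j/3\rceil}\ll q^{-2j/3}.
$$
Moreover $E(\fp)\ll q^{-1}$, as we saw in the previous proof. In both sums the
Euler factor at $\fp$ is therefore $1+O(q^{-22/21})$. If $\fp$ is bad, then (E4)
and the bound on the content of $f$ give $\rho(\fp^j)\ll_Cj^3q^{-\max(1,j/3)}$.
Both Euler factors are then $1+O_C(q^{-4/7})$, and their product over the bad
primes is $O_C(1)$, by regularity.
\end{proof}

\section{Global solubility}\label{s:global}

All of our existence statements will be deduced from the following result.

\begin{proposition}\label{p:main}
Let $C\geq1$ and $\eta,\kappa\in(0,\frac1{10})$. There exist a finite set
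$\Sigma$ of prime ideals and a number $A_0$ such that the following holds for all
$A\geq A_0$ and all $C$-regular $f$ with $|f|\leq A^{2/5-\eta}$. The forms $g$
for which $X_{f,g}$ has a $k_\fp$-point for each $\fp\in\Sigma$, but no
$k$-rational point of height at most $|f|^{1/3}A^{2/3+\eta}$, make up a proportion
at most $(n+5)\kappa$ of $\cV(A)$.
\end{proposition}

\subsection{Binary quadratic forms}

For $B\geq1$, let $\cY$ be the set of primitive $y\in\fo^2$ such that
$B/2\leq|y|_v\leq2B$ for all $v$.

\begin{lemma}\label{l:quad}
Let $H\geq1$ and let $m\in\fo$ be non-zero. The number of pairs $(h,y)$, where $h$
is a binary quadratic form over $\fo$ with $|h|\leq H$ and $y\in\cY$ satisfies
$h(y)=m$, is
$$
\ll(HB)^\ve(H^{2n}+H^{n/2}B^n).
$$
\end{lemma}

\begin{proof}
We may assume that $|m|\ll HB^2$. Choose $\tau\in\SL(\fo)$ with first column $y$,
and write $h_0=h\circ\tau=mu_0^2+bu_0u_1+cu_1^2$. By adjusting the second column
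we may place $b$ in a fixed set of representatives modulo $2m$. The discriminant
$\Delta=b^2-4mc$ is that of $h$, so that $|\Delta|\ll H^2$.

Fix $b$ and $\Delta$, and hence $h_0$. The pair $(h,y)$ is determined by $\tau$.
Let $\mathcal U$ be a fixed compact neighbourhood of the identity in
$\SL(k_\infty)$ whose right translates by $\SL(\fo)$ are disjoint. For each of our
matrices $\tau$, the set $\mathcal U\tau$ lies in
$$
\Omega=\{\sigma\in\SL(k_\infty):|\sigma(1,0)|_v\asymp B
\text{ and }|h_0\circ\sigma^{-1}|_v\ll H\text{ for all }v\}.
$$
Thus the number of $\tau$ is at most a constant times the Haar measure of $\Omega$.

Write the columns of $\sigma\in\SL(k_v)$ as $u$ and $u^*+tu$, where
$u^*=(-\bar u_1,\bar u_0)/(|u_0|_v^2+|u_1|_v^2)$. Then $du\,dt$ is a Haar measure.
Since $\sigma^{-1}u^*=(-t,1)$, on $\Omega$ we have $|mt^2-bt+c|_v\ll H/B^2$. The
distance from $t$ to the nearer complex root of this polynomial is therefore
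$$
\ll\min\bigl(HB^{-2}|\Delta|_v^{-1/2},\ H^{1/2}B^{-1}|m|_v^{-1/2}\bigr).
$$
Hence there are $O(H^n\N(\Delta)^{-1/2})$ matrices $\tau$ if $\Delta\neq0$, and
$O(H^{n/2}B^n\N(m)^{-1/2})$ if $\Delta=0$.

Given $\Delta$, the congruence $b^2\equiv\Delta\bmod m$ has
$O(\N(m)^\ve\N(\Delta\fo+m\fo)^{1/2})$ solutions modulo $2m$. Thus $\Delta=0$
contributes the second term in the lemma. For the remaining $\Delta$ we write
$\Delta\fo=\fa\fb$, with $\fa=\Delta\fo+m\fo$. By (E2), they contribute
$$
\ll(HB)^\ve H^n\sum_{\fa\mid m}\ \sum_{\N\fb\ll H^{2n}}\N\fb^{-1/2}
\ll(HB)^\ve H^{2n},
$$
as required.
\end{proof}

\subsection{A mean value estimate}

Let $\chi$ be a unitary character of a lattice $\Lambda$ of rank $r$. For a
positive definite quadratic form $\mathsf Q$ on $\Lambda\otimes\RR$, put
$\Theta(\mathsf Q)=\sum_{\lambda\in\Lambda}e^{-\pi\mathsf Q(\lambda)}\chi(\lambda)$.
By Poisson summation, $(\det\mathsf Q)^{1/2}\Theta(\mathsf Q)$ is the sum of
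$e^{-\pi\mathsf Q^{-1}}$ over a translate of the dual lattice. It follows that
\begin{equation}\label{eq:theta}
0\leq\Theta(\mathsf Q_1)\leq c^{r/2}\Theta(\mathsf Q_2)
\quad\text{whenever}\quad\mathsf Q_1\leq\mathsf Q_2\leq c\,\mathsf Q_1.
\end{equation}
In particular, $\theta_T(\alpha)=\sum_{m\in\fo}\omega(m/T)\psi(\alpha m)$ is
non-negative for $T>0$ and $\alpha\in\TT$.

Fix a smooth function $w_1:k_\infty^2\to[0,1]$ which is supported where
$\frac12\leq|u|_v\leq2$ for all $v$, and equals $1$ where $|u|_v=1$ for all $v$.
Given a positive integer $W$, we put
$$
T_g(\alpha)=\sum_{y\in\cY}w_1(y/B)\psi(-\alpha W^3g(y)),\qquad
K(\alpha)=\sum_{d\in\fo}\omega(d/B^2)\theta_{AB}(\alpha d).
$$

\begin{lemma}\label{l:mean}
Let $A$ be large and $1\leq B\leq A^{3/5}$. For any $\Phi\in L^2(\TT)$ we have
$$
\sum_{g\in\cV(A)}\left|\int_\TT\Phi(\alpha)T_g(\alpha)\,d\alpha\right|^2
\ll_WA^\ve\left(\frac AB\right)^{2n}\int_\TT|\Phi(\alpha)|^2K(\alpha)\,d\alpha.
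$$
\end{lemma}

\begin{proof}
Insert the weight $\omega(g/A)$, extend the sum to all of $V(\fo)$ and open the
square. The left hand side is
$$
\ll\sum_{y,y'\in\cY}\iint|\Phi(\alpha)\Phi(\beta)|
\sum_{g\in V(\fo)}\omega(g/A)\psi\bigl(W^3(\alpha g(y)-\beta g(y'))\bigr)
\,d\alpha\,d\beta,
$$
since the inner sum is non-negative. This sum is also symmetric in $(\alpha,y)$
and $(\beta,y')$. Hence we may replace $|\Phi(\alpha)\Phi(\beta)|$ by
$|\Phi(\alpha)|^2$, and then integrate over $\beta$. It now suffices to prove that
$$
K_1(\alpha):=\sum_{y,y'\in\cY}\ \sum_{g(y')=0}\omega(g/A)\psi(\alpha W^3g(y))
\ll A^\ve(A/B)^{2n}K(\alpha).
$$

As $y'$ is primitive, the forms vanishing at $y'$ are precisely
$g(u)=\det(u,y')h(u)$, where $h$ is a quadratic form over $\fo$. We have
$\|g\|\asymp B\|h\|$. Put $H=cA/B$ for a sufficiently small constant $c>0$. Then
\eqref{eq:theta} yields
$$
K_1(\alpha)\ll\sum_{y,y'\in\cY}\sum_h\omega(h/H)
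\psi\bigl(\alpha W^3\det(y,y')h(y)\bigr).
$$
The number $d=W^3\det(y,y')$ satisfies $|d|\ll B^2$. Given $y$ and $d$, there are
$O(1)$ choices for $y'$, since any two differ by $ty$ with $t\in\fo$ and
$|t|\ll1$. The sum over $h$ is non-negative for every $d\in\fo$, and so
\begin{equation}\label{eq:K1}
K_1(\alpha)\ll\sum_{y\in\cY}\sum_{d\in\fo}\omega(d/B^2)
\sum_h\omega(h/H)\psi(\alpha dh(y))
=\sum_{m\in\fo}r(m)\theta_{B^2}(\alpha m),
\end{equation}
where $r(m)$ is the sum of $\omega(h/H)$ over the pairs $(h,y)$ with $y\in\cY$ and
$h(y)=m$.

For such a pair $\|m\|\ll B^2\|h\|$, so that
$\omega(h/H)\leq\omega(h/2H)\,\omega(m/c'AB)$ for a suitable constant $c'\geq1$.
We split $|h|$ into dyadic ranges and apply Lemma \ref{l:quad}. Since
$H\gg B^{2/3}$, this gives
$$
r(m)\ll A^\ve H^{2n}\omega(m/c'AB)\qquad(m\neq0).
$$
If $h(y)=0$ then $h(u)$ is $\det(u,y)$ times a linear form over $\fo$, whence
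$r(0)\ll B^{2n}(1+H/B)^{2n}\ll B^{2n}+H^{2n}$. Because $\theta_{B^2}\geq0$, we may
insert these bounds into \eqref{eq:K1}. Exchanging the sums over $m$ and $d$ once
more, we arrive at
$$
K_1(\alpha)\ll B^{4n}+A^\ve H^{2n}\sum_{d\in\fo}\omega(d/B^2)\theta_{c'AB}(\alpha d).
$$
The last sum is $O(K(\alpha))$, by \eqref{eq:theta}. Finally, the term $d=0$ shows
that $K(\alpha)\gg(AB)^n$, and our hypothesis says that $B^4\leq(A/B)^2AB$.
\end{proof}

\begin{remark}\label{r:limit}
The lemma is false when $A^{3/5+\eta}\leq B\leq A$. Indeed, for $\Phi=1$ the form
$g=0$ contributes $\gg B^{4n}$ to the left hand side, whereas the right hand side
is $O(A^\ve(A^3/B)^n)$. We shall need $B$ to exceed $|f|^{2/3}A^{1/3}$, and this
is the source of the exponent $2/5$.
\end{remark}

\subsection{Proof of Proposition \ref{p:main}: the counting function}

We begin with some choices that depend only on $k$, $C$ and $\kappa$. By Lemma
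\ref{l:sums} there is a $Z\geq2$ such that
\begin{equation}\label{eq:Z}
\sum_{\N\fq>Z}E(\fq)/\N\fq\leq\kappa/4
\end{equation}
for every $C$-regular $f$. Let $\Sigma$ be the set of prime ideals above the
rational primes $p\leq Z$. Choose $t\geq C\max_{\fp\in\Sigma}\N\fp^{1/2}$ so large
that the $g\in V(\hat\fo)$ with $\ord_\fp\disc(g)>t$ for some $\fp\in\Sigma$ have
measure at most $\kappa$. Note that $\ord_\fp\disc(f)\leq t$ for $\fp\in\Sigma$, by
regularity. Let $W$ be a positive power of $\prod_{p\leq Z}p$, large enough for
Lemma \ref{l:hensel} to apply to each $\fp\in\Sigma$.

Let $\cK_\infty$ be the compact set of $(f_0,g_0)\in V(k_\infty)^2$ such that
$$
|f_0|_v\leq1,\quad|\disc(f_0)|_v\geq1/C,\quad\kappa\leq|g_0|_v\leq1
\quad\text{for all }v.
$$
For any such pair there are $u,u'\in k_\infty^2$ such that $|u|_v=|u'|_v=1$,
$|f_0(u)|_v\gg_C1$ and $|g_0(u')|_v\gg\kappa$ for all $v$. On multiplying $u$ by a
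cube root of $W^3g_0(u')/f_0(u)$, we obtain a solution of
\begin{equation}\label{eq:real}
f_0(u)=W^3g_0(u').
\end{equation}
Hence we can fix a smooth function $w\geq0$, with compact support in
$\prod_v(k_v^2\setminus\{0\})$, such that \eqref{eq:real} has a solution with
$w(u)w_1(u')>0$ for every $(f_0,g_0)\in\cK_\infty$.

Until the end of \S\ref{s:major}, implied constants may depend on
$C,\eta,\kappa$, but all estimates are uniform in $f$. We write $U=|f|$, so that
$1\leq U\leq A^{2/5-\eta}$, and we put
$$
L=A^{\eta/2},\quad P=U^{1/3}A^{2/3}L,\quad B=U^{2/3}A^{1/3}L,\quad M=UP^3=AB^3.
$$
One checks that
\begin{equation}\label{eq:sizes}
P^2=ABL,\quad P^2B^2=ML,\quad A^{1/3}\leq B\leq A^{3/5},\quad B^4\leq P^3L^{-2}.
\end{equation}
Let $S(\alpha)=\sum_{x\in\fo^2}w(x/P)\psi(\alpha f(x))$. Then
$$
\mathcal N(g)=\int_\TT S(\alpha)T_g(\alpha)\,d\alpha
$$
is a weighted count of the solutions of $f(x)=W^3g(y)$. If $\mathcal N(g)\neq0$,
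then $X_{f,g}$ has a rational point $(x:Wy)$ of height $O(P)$, which is at most
$U^{1/3}A^{2/3+\eta}$ for large $A$.

Put $R=A^\delta$, where $\delta>0$ is sufficiently small in terms of $n$ and
$\eta$. The exponent in $R^{O(1)}$ will depend only on $n$. The major arcs
$\fM\subset\TT$ consist of the points $\gamma+\beta$ with $\N\fq_\gamma\leq R$ and
$|\beta|\leq R^2/M$. By (E1), this representation is unique. The minor arcs are
$\fm=\TT\setminus\fM$.

\subsection{The minor arcs}

\begin{lemma}\label{l:minor}
We have $\int_\fm|S(\alpha)|^2K(\alpha)\,d\alpha\ll A^\ve P^{4n}R^{-1/7}$.
\end{lemma}

\begin{proof}
Let $\cD$ be the set of $d\in\fo$ such that $B^2/R\leq|d|_v\leq B^2\log A$ for all
$v$, and such that the exceptional part of $d\fo$ has norm at most $R$. We split
the sum defining $K$ according to whether $d\in\cD$.

\medskip\noindent
\emph{The terms with $d\notin\cD$.} By positivity we may integrate over all of
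$\TT$. These terms then contribute
$$
\ll\sum_{|z|\ll P}\ \sum_{\substack{d\notin\cD,\ m\in\fo\\dm=F(z)}}
\omega(d/B^2)\,\omega(m/AB).
$$

We claim that $F(z)=0$ for $O(A^\ve P^{2n})$ vectors $z$. There are $O(P^n)$
solutions of $f(x)=0$, so it is enough to show that $f(x)=b$ has $O(A^\ve)$
solutions when $b\neq0$. After a bounded change of variables, $a=f(1,0)\neq0$. Then
$a^2f(x)=\prod_{i=1}^3(ax_0-\nu_ix_1)$, for distinct integers $\nu_i$ of a field
of degree at most $6n$, all of whose conjugates are $O(U)$. Each factor divides
$a^2b$, and so has $O(A^\ve)$ possible values, by (E2) in that field. Two factors
determine $x$, which proves the claim. The terms with $F(z)=0$ therefore
contribute $\ll A^\ve P^{2n}(AB)^n=A^\ve P^{4n}L^{-n}$.

Suppose now that $F(z)\neq0$. The terms with $|d|>B^2\log A$ or $|m|>AB\log A$
contribute $O(1)$. For each $z$ there are $O(A^\ve)$ other terms, by (E2). If
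there are any, then one of the following holds:
\begin{enumerate}
\item[(a)] $|F(z)|_v\leq MR^{-1}\log A$ for some $v$;
\item[(b)] $\fe\mid F(z)$ for an exceptional ideal with $R<\N\fe\leq R^3$;
\item[(c)] $\fp\mid F(z)$ for a bad prime with $\N\fp>R$;
\item[(d)] $\fp^2\mid F(z)$ for a good prime with $R<\N\fp\leq P^{3n/4}$.
\end{enumerate}
Indeed, if the exceptional part of $d\fo$ has norm exceeding $R$, but all its
prime factors have norm at most $R$, then we reach (b) by building it up through
factors $\fp$ or $\fp^2$. The upper bound in (d) follows from \eqref{eq:sizes}.

In case (a), regularity gives $|f|_v\gg U$, and after a bounded change of
variables we have $|f(1,0)|_v\gg U$. Once the other coordinates are fixed, the
image of $x_0$ in $k_v$ lies in three discs of radius $O(A^\ve PR^{-1/3})$. Thus
there are $O(A^\ve P^{4n}R^{-1/3})$ such $z$. Case (b) accounts for
$O(P^{4n}R^{-1/7})$ vectors, by (E1) and Lemma \ref{l:sums}. In case (c) there are
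$O(\log A)$ primes, and $F$ is non-zero modulo each of them. By (E1) and (E3) we
get $O(A^\ve P^{4n}/R)$ vectors.

In case (d), put $q=\N\fp$. There are $O(P^{4n}/q^4)$ vectors divisible by $\fp$.
The others lie in $O(q^3)$ classes modulo $\fp$, on each of which some partial
derivative of $F$ is a unit. The corresponding coordinate is determined modulo
$\fp^2$ by the other three. This leaves $O(q^3(P^n/q)^3(P^n/q^2+1))$ vectors.
Summing over $\fp$, we obtain $O(P^{4n}/R+P^{15n/4})$. All four bounds are
satisfactory.

\medskip\noindent
\emph{The terms with $d\in\cD$.} Poisson summation gives
$\theta_T(\alpha)\ll T^n\sum_{\lambda\in\fo^*}e^{-cT^2\|\alpha-\lambda\|^2}$, for
some $c>0$. On unfolding the integral, we get
$$
\int_\fm|S(\alpha)|^2\theta_{AB}(\alpha d)\,d\alpha
\ll(AB)^n\int_{k_\infty}e^{-c\|ABd\beta\|^2}
\sum_{\substack{\fq_\gamma\mid d\\\gamma+\beta\in\fm}}|S(\gamma+\beta)|^2\,d\beta.
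$$
If $|\beta|>R^2/M$ then $\|ABd\beta\|\geq R$, and this range is negligible. In the
remaining range we must have $\N\fq_\gamma>R$. The Gaussian, including the factor
$(AB)^n$, has total mass $O(1/\N(d))$. By (E2), the sum of $1/\N(d)$ over the
$d\in\cD$ divisible by $\fq$ is $O(A^\ve/\N\fq)$. Hence these terms contribute
\begin{equation}\label{eq:G}
\ll1+A^\ve\sum_\fq\frac1{\N\fq}\sup_{|\beta|\leq R^2/M}
\sum_{\fq_\gamma=\fq}|S(\gamma+\beta)|^2,
\end{equation}
where $R<\N\fq\leq(B^2\log A)^n$ and the exceptional part of $\fq$ has norm at
most $R$.

The function $\phi(z)=w(x/P)w(x'/P)\psi(\beta F(z))$ has Fourier transform
$\hat\phi(\xi)\ll_jP^{4n}(1+P|\xi|/R^2)^{-j}$, for any $j\geq0$. By Poisson
summation, the inner sum in \eqref{eq:G} equals
$$
\sum_{\xi\in(\fq^{-1}\fo^*)^4}\hat\phi(\xi)E(\fq,\xi)
\ll1+P^{4n}E(\fq)+P^{4n}\sum_{0<|\xi|\leq R^3/P}|E(\fq,\xi)|.
$$
The first two terms contribute $O(A^\ve P^{4n}R^{-1/7})$ to \eqref{eq:G}, by Lemma
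\ref{l:sums}.

For the third term, we restrict to a range $Q^n<\N\fq\leq2Q^n$, with
$Q\leq B^2\log A$. For each $\fq$ choose a non-zero $\mu\in\fq(\fo^*)^{-1}$ with
$|\mu|\ll Q$. Then $\bc=\mu\xi$ is a non-zero vector in $\fo^4$ with
$|\bc|\ll Y=QR^3/P$. There are $O(Y^{4n})$ such vectors, of which $O(Y^{3n})$ are
zeros of $F^*$, by (E3). If $F^*(\bc)\neq0$, then (E2) shows that the sum of
$\N(\fq+F^*(\bc)\fo)^{1/2}$ over $\fq$ is $O(A^\ve Q^n)$. Lemma \ref{l:weil} now
gives
\begin{align*}
\sum_\fq\frac1{\N\fq}\sum_{0<|\xi|\leq R^3/P}|E(\fq,\xi)|
&\ll A^\ve R^{5/2}\bigl(Y^{4n}Q^{-3n/2}+Y^{3n}Q^{-n}\bigr)\\
&\ll A^\ve R^{O(1)}\bigl((Q^{5/2}/P^4)^n+(Q^2/P^3)^n\bigr).
\end{align*}
By \eqref{eq:sizes} this is $O(A^\ve R^{O(1)}L^{-2n})$, which is satisfactory when
$\delta$ is small enough.
\end{proof}

We apply Lemma \ref{l:mean} with $\Phi$ equal to $S$ on $\fm$ and to $0$ on $\fM$.
Since $(A/B)^2P^4=A^4L^2$, Lemma \ref{l:minor} yields
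\begin{equation}\label{eq:minor}
\sum_{g\in\cV(A)}\left|\int_\fm S(\alpha)T_g(\alpha)\,d\alpha\right|^2
\ll A^{4n}L^{2n}R^{-1/8}.
\end{equation}

\subsection{The major arcs}\label{s:major}

Let $S'_\gamma(g)$ be the mean of $\psi(-\gamma W^3g(y))$ over the primitive
$y\in\hat\fo^2$, and put
$$
I(\beta)=\int w(u)\psi(\beta f(u)/U)\,du,\qquad
J_g(\beta)=\int w_1(u)\psi(-\beta W^3g(u)/A)\,du.
$$
Let $g\in\cV(A)$, $\N\fq_\gamma\leq R$ and $|\beta|\leq R^2$. We break the sums
into residue classes modulo $\fq_\gamma$ and compare with integrals, using (E1).
This gives
\begin{align*}
S(\gamma+\beta/M)&=P^{2n}\bigl(S_\gamma I(\beta)+O(R^3P^{-1})\bigr),\\
T_g(\gamma+\beta/M)&=\zeta_k(2)^{-1}B^{2n}
\bigl(S'_\gamma(g)J_g(\beta)+O(R^3B^{-1/2})\bigr).
\end{align*}
In the second formula, primitivity is detected by M\"obius inversion over the
ideals $\fa$ dividing $y$. Each $\fa$ with $\N\fa\leq B^{1/2}$ produces an error
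$O(B^{2n-1}R^3\N\fa^{1/n-2})$, while each larger $\fa$ contributes
$O(B^{2n}\N\fa^{-2})$ in all. Since $P^2B^2=ML$, it follows that
\begin{equation}\label{eq:major}
\int_\fM S(\alpha)T_g(\alpha)\,d\alpha=\frac{L^n}{\zeta_k(2)}
\left(\fS_R(g)\int_{|\beta|\leq R^2}I(\beta)J_g(\beta)\,d\beta+o(1)\right),
\end{equation}
where
$$
\fS_R(g)=\sum_{\N\fq\leq R}a_\fq(g),\qquad
a_\fq(g)=\sum_{\fq_\gamma=\fq}S_\gamma S'_\gamma(g).
$$

Suppose that $|g|_v\geq\kappa A$ for all $v$. Then $(f_0,g_0)=(f/U,g/A)$ belongs to
$\cK_\infty$. The map $f_0:k_\infty^2\to k_\infty$ is a submersion on the support of
$w$. Hence the image of the measure $w(u)\,du$ has a compactly supported density
$\varphi_{f_0}(s)\geq0$, which is smooth in $(f_0,s)$. Its Fourier transform
$I(\beta)$ decays rapidly, uniformly on $\cK_\infty$. By Fourier inversion,
\begin{equation}\label{eq:integral}
\int_{|\beta|\leq R^2}I(\beta)J_g(\beta)\,d\beta
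=\int w_1(u)\varphi_{f_0}(W^3g_0(u))\,du+o(1).
\end{equation}
The integral on the right is continuous on $\cK_\infty$, and it is positive by the
choice of $w$. It is therefore $\gg1$.

Let $\cG$ be the set of $g\in V(\hat\fo)$ such that $(f,g)\in\cK_\fp(t)$ for all
$\fp\in\Sigma$. This is a union of residue classes modulo an ideal that does not
depend on $f$.

\begin{lemma}\label{l:series}
There is a $c_0>0$, independent of $f$ and $A$, such that the $g\in\cG$ with
$|\fS_R(g)|<c_0$ make up a proportion at most $3\kappa+o(1)$ of $\cV(A)$.
\end{lemma}

\begin{proof}
We first show that, for any finite set $\mathcal Q$ of ideals,
\begin{equation}\label{eq:L2}
\int_{V(\hat\fo)}\Bigl|\sum_{\fq\in\mathcal Q}a_\fq(g)\Bigr|^2dg
\leq W^{6n}\sum_{\fq\in\mathcal Q}\frac{E(\fq)}{\N\fq},
\end{equation}
and that the factor $W^{6n}$ can be omitted if every $\fq\in\mathcal Q$ is coprime
to $W$. The left hand side is
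$\sum_{\gamma,\gamma'}S_\gamma\overline{S_{\gamma'}}\,p(\gamma,\gamma')$, where the
denominators lie in $\mathcal Q$. Here $p(\gamma,\gamma')$ is the probability, for
random primitive $y$ and $y'$, that $\psi(\gamma W^3g(y))$ and
$\psi(\gamma'W^3g(y'))$ are the same character of $V(\hat\fo)$. By symmetry, this
sum is at most $\sum_\gamma|S_\gamma|^2\sum_{\gamma'}p(\gamma,\gamma')$.

Fix $\gamma,y,y'$. If the characters agree then $W^3\gamma'$ is determined, since
$g\mapsto g(y')$ is surjective. This leaves at most $W^{3n}$ values of $\gamma'$.
Moreover, on testing with $g(u)=\det(u,y')h(u)$ we see that
$\fq_\gamma\mid W^3\det(y,y')$. An ideal $\fa$ divides $\det(y,y')$ with
probability $1/\#\PP^1(\fo/\fa)\leq1/\N\fa$, so this event has probability at most
$W^{3n}/\N\fq_\gamma$. Neither factor $W^{3n}$ is needed when the denominators are
coprime to $W$. This proves both claims.

By \eqref{eq:L2} and Lemma \ref{l:sums}, the series $\sum_\fq a_\fq$ converges
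unconditionally in $L^2(V(\hat\fo))$. Since $a_\fq$ is multiplicative in $\fq$, its
sum is almost everywhere equal to
$$
\fS=\fS'\prod_{\fp\in\Sigma}\sigma_\fp,\quad\text{where}\quad
\fS'=\sum_{\fq+W\fo=\fo}a_\fq,\quad\sigma_\fp=\sum_{j\geq0}a_{\fp^j}.
$$
The partial sum $\sum_{i\leq j}a_{\fp^i}(g)$ is $\N\fp^j$ times the probability in
Lemma \ref{l:hensel}. Thus $\prod_{\fp\in\Sigma}\sigma_\fp\geq6c_0$ almost
everywhere on $\cG$, for some $c_0>0$ independent of $f$. A proper ideal coprime
to $W$ has norm exceeding $Z$. Hence $\fS'-1$ has mean square at most $\kappa/4$,
by \eqref{eq:Z} and \eqref{eq:L2}. It follows that $|\fS|\geq3c_0$ on $\cG$,
outside a set of measure at most $\kappa$.

Choose $R_0$, independently of $f$, so that
$W^{6n}\sum_{\N\fq>R_0}E(\fq)/\N\fq\leq\kappa c_0^2$. By \eqref{eq:L2}, the set of
$g\in\cG$ with $|\fS_{R_0}(g)|<2c_0$ has measure at most $2\kappa$. This set is
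periodic with bounded modulus, and so it meets $\cV(A)$ in a proportion at most
$2\kappa+o(1)$.

Finally, for $\N\fq,\N\fq'\leq R$, the product $a_\fq\overline{a_{\fq'}}$ is
periodic modulo $\fq\fq'$ and is bounded by $R^2$. By (E1), its means over
$\cV(A)$ and $V(\hat\fo)$ differ by $O(R^{O(1)}/A)$. Another application of
\eqref{eq:L2} shows that $\fS_R-\fS_{R_0}$ has mean square at most
$\kappa c_0^2+o(1)$ over $\cV(A)$. Thus $|\fS_R-\fS_{R_0}|\leq c_0$ outside a
proportion $\kappa+o(1)$, and the lemma follows.
\end{proof}

We can now complete the proof of Proposition \ref{p:main}. From the $g\in\cV(A)$
for which $X_{f,g}$ is soluble at each $\fp\in\Sigma$, discard those outside
$\cG$, those with $|g|_v<\kappa A$ for some $v$, and those in Lemma
\ref{l:series}. This removes a proportion at most $(n+4)\kappa+o(1)$ of $\cV(A)$.
For the remaining $g$, the integral over $\fM$ has modulus $\gg L^n$, by
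\eqref{eq:major} and \eqref{eq:integral}. By \eqref{eq:minor}, the integral over
$\fm$ has modulus at most $L^nR^{-1/20}$ for all but $o(A^{4n})$ forms. Apart from
these exceptions, therefore, $\mathcal N(g)\neq0$. \qed

\subsection{A lower bound for the height}

\begin{lemma}\label{l:lower}
Let $f$ be irreducible over $k$ and let $1\leq T\leq A$. There are
$O_f(A^\ve(A^{10/3}T)^n)$ forms $g\in\cV(A)$ for which $X_{f,g}$ has a
$k$-rational point of height at most $T$.
\end{lemma}

\begin{proof}
Let $(x:y)$ be such a point. Then $y\neq0$. We scale so that $y\in\fo^2$, its
entries generate an ideal of bounded norm, and $|y|_v\asymp Y$ for all $v$, where
$Y\geq1$ is a power of $2$. Define $\fa$ by $\fa^{-1}=\fo+x_0\fo+x_1\fo$. Choose
powers of $2$ with $1\leq N_v\asymp\max(|x|_v,Y)$, and put $N=\prod_vN_v^{n_v}$.
The bound on the height gives $N\cdot\N\fa\ll T^n$. In particular $Y\ll A$, and
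there are $O(A^\ve)$ choices for $Y$ and the $N_v$, which we now fix.

There are $O(Y^{2n})$ choices for $y$. Given $x$ and $y$, any two admissible $g$
differ by $\det(u,y)h(u)$, where $h$ has bounded denominators and $|h|\ll A/Y$.
Thus there are $O((A/Y)^{3n})$ choices for $g$. On putting $Y_1=A^{1/3}Y$, it
remains to show that there are $O(A^\ve T^nY_1^n)$ choices for $x$. We know that
$f(x)\in\fo$ and $|f(x)|\ll Y_1^3$.

By Hensel's lemma, $f$ has $O(1)$ zeros in $\PP^1(\fo/\fp^j)$, uniformly in $\fp$
and $j$. Hence it has $O(A^\ve)$ zeros in $\PP^1(\fo/\fa^3)$. Each of them defines
an $\fo$-submodule $\Lambda$ of $\fa^{-1}\times\fa^{-1}$ of index $\N\fa^3$, and
$x$ lies in one of these. The lattice $\Lambda$ has covolume $\N\fa$, and
$f(\Lambda)\subset\fo$.

If $|x|_v\asymp r$, with $r$ exceeding a large multiple of $Y_1$, then $x$ lies
within $O(Y_1^3/r^2)$ of a line in $k_v^2$ on which $f$ vanishes. It follows that
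$x$ lies in one of $O(A^\ve)$ bodies $\mathcal C=\prod_v\mathcal C_v$, where
$\mathcal C_v$ is convex, is stable under scalars of absolute value at most $1$,
lies in $|x|_v\ll N_v$, and has volume
$\ll\min(N_v,Y_1)^{2n_v}\leq(N_vY_1)^{n_v}$.

If $\Lambda\cap\mathcal C$ spans $k^2$, then a bounded dilate of $\mathcal C$
contains $2n$ points of $\Lambda$ that are independent over $\RR$. In this case
$\#(\Lambda\cap\mathcal C)\ll NY_1^n/\N\fa$. Otherwise $\Lambda\cap\mathcal C$ is
contained in $\fb x^*\subset\Lambda$, for a fractional ideal $\fb$ and a non-zero
$x^*\in k^2$. Then $\fb^3f(x^*)$ is a non-zero integral ideal, so that
$\N\fb\gg\prod_v|x^*|_v^{-n_v}$. By (E1) we have $\#(\Lambda\cap\mathcal C)\ll N$.
The number of $x$ is therefore
$$
\ll A^\ve\sum_{\N\fa\ll T^n/N}\left(\frac{NY_1^n}{\N\fa}+N\right)
\ll A^\ve T^nY_1^n,
$$
as claimed.
\end{proof}

\subsection{Proof of the main results}

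We may assume that $\eta<\frac1{10}$, since decreasing $\eta$ only strengthens the
statements.

\begin{proof}[Proof of Theorem \ref{t:main}]
By \S\ref{s:densities}, the proportion of everywhere locally soluble surfaces is at
most $\vartheta+o(1)$. Given $\kappa$, we use Lemma \ref{l:regular} to choose $C$
so that the forms which are not $C$-regular have upper density at most $\kappa$.
Let $\Sigma$ be as in Proposition \ref{p:main}. The proportion of pairs which are
soluble at every $\fp\in\Sigma$ tends to
$\prod_{\fp\in\Sigma}\vartheta_\fp\geq\vartheta$. Hence the proportion with a
rational point of height at most $U^{1/3}A^{2/3+\eta}$ is at least
$\vartheta-(n+6)\kappa-o(1)$. We let $\kappa\to0$ and recall that $\vartheta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
The form $f$ is $C$-regular for some $C$. The previous argument, with
$\vartheta_\fp(f)$ in place of $\vartheta_\fp$ and $\eta/2$ in place of $\eta$,
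gives everything except the lower bound for the height. That follows from Lemma
\ref{l:lower} with $T=A^{2/3-\eta}$, since $\vartheta(f)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:product}]
We have $\#\cV(U)=cU^{4n}+O(U^{4n-1})$ for $U\geq1$ and some $c>0$. By partial
summation, the number of pairs of non-zero forms with $|f||g|\leq T$ is asymptotic
to $4nc^2T^{4n}\log T$. Fix $\lambda>1$, and let $U$ run over the powers of
$\lambda$ between $T^\eta$ and $T^{2/7-\eta}$. Then $U\leq(T/U)^{2/5-\eta}$. On
applying Theorem \ref{t:main} twice, we find that there are
$$
(\vartheta+o(1))c^2(1-\lambda^{-4n})T^{4n}
$$
pairs with $U/\lambda<|f|\leq U$, $0<|g|\leq T/U$ and $X_{f,g}(k)\neq\emptyset$,
uniformly in $U$. We sum over $U$ and then exchange the roles of $f$ and $g$. Only
$O(T^{16n/7})$ pairs are counted twice. The lower density is therefore at least
$$
2\vartheta\left(\frac27-2\eta\right)\frac{1-\lambda^{-4n}}{4n\log\lambda}.
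$$
The corollary follows on letting $\eta\to0$ and $\lambda\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br}
T.D. Browning, Many cubic surfaces contain rational points.
{\em Mathematika} {\bf 63} (2017), 818--839.

\bibitem{BLS}
T.D. Browning, P. Le Boudec and W. Sawin, The Hasse principle for random Fano
hypersurfaces. {\em Ann. of Math.} {\bf 197} (2023), 1115--1203.

\bibitem{BST}
T.D. Browning, E. Sofos and J. Ter\"av\"ainen, Bateman--Horn, polynomial Chowla and
the Hasse principle with probability 1. arXiv:2212.10373.

\bibitem{BZ}
T.D. Browning and A. Zanoli, $99.99\%$ of cubic surfaces have a rational point.
arXiv:2611.33932.

\bibitem{BD}
J. Br\"udern and R. Dietmann, Random Diophantine equations, I.
{\em Adv. Math.} {\bf 256} (2014), 18--45.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov, Hasse principles from BSD for small
Selmer corank. arXiv:2612.02859.

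\bibitem{FW}
Y. Fan and X. Wan, $p$-adic Waldspurger formula for non-split primes and converse of
Gross--Zagier and Kolyvagin theorem. arXiv:2304.09806.

\bibitem{FS}
C. Frei and E. Sofos, Random conic bundle surfaces satisfy the Hasse principle.
arXiv:2604.07047.

\bibitem{HB}
D.R. Heath-Brown, Cubic forms in ten variables.
{\em Proc. London Math. Soc.} {\bf 47} (1983), 225--257.

\bibitem{HBM}
D.R. Heath-Brown and B.Z. Moroz, On the representation of primes by cubic polynomials
in two variables. {\em Proc. London Math. Soc.} {\bf 88} (2004), 289--312.

\bibitem{Kr}
D. Kriz, Supersingular main conjectures, Sylvester's conjecture and Goldfeld's
conjecture. arXiv:2002.04767.

\bibitem{KL}
D. Kriz and C. Li, Goldfeld's conjecture and congruences between Heegner points.
{\em Forum Math. Sigma} {\bf 7} (2019), e15.

\bibitem{Ma}
Yu.I. Manin, {\em Cubic forms}. 2nd ed., North-Holland, 1986.

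\bibitem{OA}
OpenAI, The Selmer converse for elliptic curves at every prime.
Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{SD}
P. Swinnerton-Dyer, The solubility of diagonal cubic surfaces.
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 34} (2001), 891--912.

\end{thebibliography}

\end{document}
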